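\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\set}[2]{\{\,#1:#2\,\}}
\newcommand{\w}{\omega}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\title{Uncountable sequential fans in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sequential group, sequential fan, countable tightness, dominating number, iterated forcing.}
\subjclass[2020]{22A05, 54D55, 54A35, 03E35}

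\begin{document}

\begin{abstract}
Arhangel'ski\u{\i} asked whether a sequential topological group can contain a
(closed) copy of the sequential fan $S_{\w_1}$. We prove that this is independent
of ZFC. For each uncountable cardinal $\kappa$, there is a c.c.c.\ forcing extension
in which a separable sequential Boolean group contains a closed copy of $S_\kappa$.
On the other hand, ZFC proves that no countably tight group contains the fan $S_\fd$,
where $\fd$ is the dominating number.
The groups we construct also give a consistent positive answer to a question of
Hru\v{s}\'ak and Shibakov (2022) about squares of separable sequential groups.
\end{abstract}

\maketitle

\section{Sequential fans in topological groups}

All topological groups in this paper are Hausdorff.
A space is \emph{sequential} if its sequentially closed subsets are closed.
It is \emph{Fr\'echet--Urysohn} if the closure of every set $A$ consists of the limits
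of sequences from $A$, and \emph{countably tight} if the closure of every set $A$ is the
union of the closures of the countable subsets of $A$.
Fr\'echet--Urysohn spaces are sequential, and sequential spaces are countably tight.

\begin{defn}
Let $\kappa$ be an infinite cardinal. The \emph{sequential fan} $S_\kappa$ is obtained
from the topological sum of $\kappa$ convergent sequences by identifying their limits.
The sequences are the \emph{spines} of the fan, and their common limit is its \emph{vertex}.
\end{defn}

Thus, a subset of $S_\kappa$ is closed exactly when it contains the vertex or has finite
intersection with each spine.

In 1981, Nyikos \cite{Nyikos} showed that Fr\'echet--Urysohn groups have
Arhangel'ski\u{\i}'s property $\alpha_4$, and hence contain no copy of $S_\w$.
Sequential groups may contain closed copies of $S_\w$. The direct limit of the
Euclidean spaces $\mathbb{R}^n$ is an example.
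For uncountable fans there is an obstacle: The square of $S_{\w_1}$ is not
countably tight (Gruenhage and Tanaka \cite{GT}). Consequently, this fan does not embed
in any group with countably tight square. This excludes, in particular, the
sequential $k_\w$ groups, that is, those whose topology is determined by countably many
compact sets.

\begin{prob}[Arhangel'ski\u{\i}]\label{arh}
Can a sequential topological group contain a copy, or a closed copy, of $S_{\w_1}$?
\end{prob}

Liu, Sakai and Tanaka recorded this problem, and gave partial answers, in their
work on topological groups with special $k$-networks \cite[(Q3)]{LSTnote}; see also \cite{LST}.
The earlier results known to us exclude the fan under additional hypotheses.
For example, Lin and Shen \cite{LinShen} exclude closed copies from groups, and more generally
from rectifiable spaces, with a $\sigma$-point-discrete closed $k$-network.
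Banakh and Zdomskyy \cite{BZ} proved that a sequential group of countable
$\mathrm{cs}^*$-character is metrizable or has an open $k_\w$ subgroup.
In their 2022 paper \cite{HS}, Hru\v{s}\'ak and Shibakov established the
consistency of every countable sequential group being metrizable or $k_\w$.
They ask there whether some sequential group that is not Fr\'echet--Urysohn,
perhaps a separable or even a countable one, has a nonsequential square.
Any example for Problem~\ref{arh} must be a group with such a square.

We show that Arhangel'ski\u{\i}'s problem is undecidable, in both of its versions.

\begin{thm}\label{indep}
Each of the following assertions is independent of ZFC:
\begin{enumerate}
\item Some sequential group contains a closed copy of $S_{\w_1}$.
\item Some sequential group contains a copy of $S_{\w_1}$.
\item Some countably tight group contains a copy of $S_{\w_1}$.
\end{enumerate}
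\end{thm}

Clearly, (1) implies (2), and (2) implies (3).
Most of the work lies in the consistency of (1), which is proved in Theorem~\ref{main}.
We first show that (3) fails if $\fd=\aleph_1$, and in particular under the
Continuum Hypothesis. Here $\fd$ is the least cardinality of a cofinal subset
of $\w^\w$, ordered pointwise.
In the proof we multiply the points of a fan by terms of sequences converging to the
identity, and later cancel these factors. This device goes back to Nyikos \cite{Nyikos};
other forms of it appear in \cite{BZ,TZ}.

\begin{thm}\label{bound}
No countably tight topological group contains a copy of $S_\fd$.
\end{thm}
\begin{proof}
Suppose that $G$ is a counterexample. We may assume that the vertex of the fan is the
identity $e$. Fix a cofinal set $\cD\sub\w^\w$ of cardinality $\fd$.
Choose distinct spines $(x_{in})_{n\in\w}$, for $i\in\w$, and $(y^{gd}_n)_{n\in\w}$,
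for $g,d\in\cD$. For $g\in\cD$, let
$$V_g:=\set{x_{in}}{i\in\w,\ n\ge g(i)}.$$
Every neighborhood of $e$ contains one of these sets.

Fix $g\in\cD$. The point $e$ is in the closure of the set
$$\set{x_{i,d(i)}\cdot y^{gd}_i}{g\le d\in\cD,\ i\in\w}.$$
Indeed, given a neighborhood $W$ of $e$, take $d\ge g$ in $\cD$ with $V_d\sub W$, and then $i$
with $y^{gd}_i\in W$. The corresponding product is in $W\cdot W$.
By countable tightness, $e$ remains in the closure when $d$ is restricted to a suitable
countable set $\cD_g\sub\set{d\in\cD}{g\le d}$.

Let $h\in\w^\w$ eventually dominate every member of $\cD_g$.
The set $\set{x_{in}}{n\le h(i)}$ is closed in the fan, and thus it is disjoint from
$W\cdot W^{-1}$ for some neighborhood $W$ of $e$.
For $d\in\cD_g$, choose a number $f(g,d)$ such that $d(i)\le h(i)$ and $y^{gd}_i\in W$
whenever $i\ge f(g,d)$. For these $i$, the product $x_{i,d(i)}\cdot y^{gd}_i$ is not in $W$.
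It follows that
\begin{equation}\label{near}
e\in\overline{V_g\cdot\set{y^{gd}_i}{d\in\cD_g,\ i<f(g,d)}}.
\end{equation}

Having done this for every $g$, put
$$Y:=\set{y^{gd}_i}{g\in\cD,\ d\in\cD_g,\ i<f(g,d)}.$$
This set has finite intersection with each spine. Hence, there is a neighborhood $U$ of $e$
with $(U^{-1}\cdot U)\cap Y=\emptyset$. Take $g\in\cD$ with $V_g\sub U$.
Then $U\cap(V_g\cdot Y)=\emptyset$, contrary to \eqref{near}.
\end{proof}

\section{Generic sequences and generic seminorms}\label{sec:posets}

Our group will be generated algebraically by the fan. We first add a family of sequences that
are intended to converge to $0$. We then add seminorms that tend to $0$ along all of these
sequences, and witness that the closed subsets of the fan are closed in the group.
We will see in Section~\ref{sec:main} that the sequences and the seminorms determine
the same topology.
Group topologies determined by prescribed sequences were studied by Protasov and
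Zelenyuk \cite{PZ}. Obtaining a sequential group by adding both convergent sequences and
neighborhoods is the scheme of Shibakov's constructions from the Continuum Hypothesis
\cite{Shibakov}.

Fix an uncountable cardinal $\kappa$. Let $G$ be the Boolean group, that is, the vector space
over the two-element field, with basis $\set{x_{\alpha n}}{\alpha<\kappa,\ n\in\w}$. Let
$$F:=\{0\}\cup\set{x_{\alpha n}}{\alpha<\kappa,\ n\in\w}.$$
We identify $F$ with $S_\kappa$, the spines being the sets $\set{x_{\alpha n}}{n\in\w}$,
and call the closed subsets of this space \emph{fan-closed}.

Let $C$ be the set of countably infinite subsets of $\kappa$ in the ground model,
and let $I$ be the formal disjoint union of $\kappa$ and $C$.
For $c\in C$, let $G_c$ be the span of $\set{x_{\alpha n}}{\alpha\in c,\ n\in\w}$.
We will add a sequence $(x_{cn})_{n\in\w}$ in $G_c$ for each $c\in C$.
We call $x_{in}$, for $i\in I$, a \emph{term} with \emph{index} $i$.
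The terms with index in $C$ are the \emph{generic terms}.
Terms $x_{in}$ and $x_{jm}$ count as distinct whenever $(i,n)\neq(j,m)$,
even if they are equal as elements of $G$.
A \emph{block} is a subgroup of $G$ spanned by finitely many basis vectors.
The indices of a block are the indices of these vectors.

\begin{defn}
The poset $\bbS$ consists of the triples $(u,k,t)$ where $u\sub I$ is finite, $k\in\w$,
and $t=(t_c: c\in u\cap C)$, with each $t_c$ a finite sequence in $G_c$, called a \emph{stem}.
We let $(u',k',t')\le(u,k,t)$ if:
\begin{enumerate}
\item $u\sub u'$, $k\le k'$, and $t'_c$ extends $t_c$ for all $c\in u\cap C$.
\item Whenever a sum of at most $k$ distinct terms of the forms $x_{\alpha n}$
($\alpha\in u\cap\kappa$) and $t'_c(n)$ ($c\in u\cap C$) includes a nonzero term $t'_c(n)$
with $n\ge|t_c|$, this sum is not in $F$.
\end{enumerate}
\end{defn}

This relation is transitive. A condition can always be extended by enlarging $u$
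(with empty stems at the new indices), by increasing $k$, and by appending zeros to its stems.
Thus, the stems in a generic filter produce infinite sequences $(x_{cn})_{n\in\w}$.
For the rest of this section, we work in any extension of the ground model
containing such a filter.

\begin{lem}\label{stems}
Let $(u,k,t)$ belong to the generic filter, let $H$ be a block with indices in $u$,
and assume that $k\ge N+\dim H$.
If a sum of at most $N$ distinct nonzero terms with indices in $u$ belongs to $H+F$,
then every generic term $x_{cn}$ in this sum satisfies $n<|t_c|$.
\end{lem}
\begin{proof}
Adding at most $\dim H$ basis vectors, and cancelling repeated ones, we obtain a sum of
at most $k$ distinct terms that belongs to $F$ and has the same generic terms.
Some extension of $(u,k,t)$ in the filter has all of these terms in its stems.
Apply the definition of the order.
\end{proof}

For a finite set $u\sub I$ and $k,n\in\w$, let $K_n(u,k)$ be the set of sums of at most
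$k$ terms $x_{im}$ with $i\in u$ and $m\ge n$. Write $K(u,k):=K_0(u,k)$.
Define a translation invariant topology $\sigma$ on $G$ as follows:
A set $O$ is open if, for each $x\in O$ and all $u$ and $k$, there is $n$ with
$x+K_n(u,k)\sub O$. Each sequence $(x_{in})_{n\in\w}$ converges to $0$ in $\sigma$.

Let $T_u$ be the one-point compactification of the discrete space $u\times\w$,
and put $x_\infty:=0$. Define
$$\Sigma\colon T_u^k\to G,\qquad \Sigma(z_1,\dots,z_k):=x_{z_1}+\dots+x_{z_k}.$$
The range of this map is $K(u,k)$. Directly from the definition, $\sigma$ is the finest
topology for which all maps $z\mapsto g+\Sigma(z)$, for $g\in G$ and all $u$ and $k$, are continuous.
Since their domains are metrizable, \emph{the topology $\sigma$ is sequential}.

\begin{lem}\label{fan}
A subset of $F$ is $\sigma$-closed if, and only if, it is fan-closed.
In particular, all singletons in $G$ are $\sigma$-closed.
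\end{lem}
\begin{proof}
$(\Rightarrow)$ The spines converge to $0$.

$(\Leftarrow)$ Let $Y$ be fan-closed and $x\in G\sm Y$, and fix $u$ and $k$.
Let $H$ be a block containing $x$. The generic filter has a member $(u',k',t)$
such that $u'$ contains $u$ and the indices of $H$, and $k'\ge k+\dim H$.
Choose $n$ greater than the lengths of its stems, and greater than all $m$ for which some
$x_{\alpha m}$ is in $H$.
If $x=0$, require also that $x_{\alpha m}\notin Y$ for all $\alpha\in u\cap\kappa$ and $m\ge n$.

Assume that $y\in K_n(u,k)$ and $x+y\in Y$. Then $y\neq0$. By Lemma~\ref{stems}, $y$ is a sum of
basis vectors $x_{\alpha m}$ with $\alpha\in u\cap\kappa$ and $m\ge n$. None of them occurs in $x$.
As $x+y\in F$, it follows that $x=0$ and that $y$ is one of these basis vectors.
This contradicts the choice of $n$.
\end{proof}

By a \emph{seminorm} on a Boolean group we mean a function $\nu$ into $[0,1]$ with $\nu(0)=0$ and
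$\nu(x+y)\le\nu(x)+\nu(y)$.
Consider triples $q=(H,\rho,w)$, where $H$ is a block, $\rho$ is a rational-valued seminorm on $H$,
and $w$ is a finite set of triples $(i,n,\epsilon)$ with $i\in I$, $n\in\w$, and
$\epsilon\in(0,1]$ rational. The numbers $\epsilon$ are the \emph{weights} of $q$.
A seminorm $\nu$ on $G$ \emph{obeys} $w$ if $\nu(x_{im})\le\epsilon$ whenever
$(i,n,\epsilon)\in w$ and $m\ge n$.

Let $\nu_q$ be the largest seminorm on $G$ that obeys $w$ and is at most $\rho$ on $H$.
To compute $\nu_q(x)$, consider the representations
$$x=h+y_1+\dots+y_j,$$
where $h\in H$ and each $y_l$ is a term $x_{im}$ for which there is $(i,n,\epsilon_l)\in w$ with $m\ge n$.
The \emph{cost} of this representation is $\rho(h)+\epsilon_1+\dots+\epsilon_j$,
and $\nu_q(x)$ is the minimum of $1$ and all of these costs.
Zero terms and pairs of repeated terms may be deleted.
If $N\ge1/\epsilon$ for all weights $\epsilon$, then a representation of cost less than $1$ has at
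most $N$ terms. In particular, $\nu_q$ takes finitely many values, all rational.

\begin{defn}
Let $D\sub G\sm\{0\}$ be $\sigma$-closed. The poset $\bbQ(D)$ consists of the triples
$q=(H,\rho,w)$ such that $\nu_q=\rho$ on $H$ and $\nu_q=1$ on $D$.
We let $(H',\rho',w')\le(H,\rho,w)$ if $H\sub H'$, $\rho\sub\rho'$, and $w\sub w'$.
\end{defn}

The weakest condition is $(\{0\},0,\emptyset)$. The maximality in the definition of $\nu_q$
gives the following way to produce conditions.
\begin{itemize}
\item[$(*)$] If a rational-valued seminorm $\mu$ on $G$ obeys $w$ and equals $1$ on $D$,
then $(H,\mu\uhr H,w)\in\bbQ(D)$ for every block $H$.
\end{itemize}

\begin{lem}\label{norm}
The union of the functions $\rho$ in a $\bbQ(D)$-generic filter is a seminorm $\nu$ on $G$.
It equals $1$ on $D$, and $\lim_n\nu(x_{in})=0$ for all $i\in I$.
\end{lem}
\begin{proof}
By $(*)$ with $\mu=\nu_q$, the block of a condition $q$ can be enlarged arbitrarily.
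Thus, $\nu$ is a seminorm on $G$, it equals $1$ on $D$, and $\nu\le\nu_q$ for all $q$ in the filter.
It remains to show that, given $q=(H,\rho,w)\in\bbQ(D)$, $i\in I$, and a rational $\epsilon\in(0,1]$,
the triple
$$q_n:=(H,\rho,w\cup\{(i,n,\epsilon)\})$$
is a condition for all large $n$.

Let $E$ be $\sigma$-closed, and let $b\le1$ be such that $\nu_q\ge b$ on $E$.
We claim that $\nu_{q_n}\ge b$ on $E$ for all large $n$.
Let $u$ consist of $i$ and the indices in $w$, and let $N$ be an integer bounding the reciprocals
of $\epsilon$ and of the weights of $q$.
For $h\in H$, let $Z_h$ be the set of $z\in T_u^N$ such that $h+\Sigma(z)$ is, with a suitable
choice of weights from $w$, a representation of cost less than $b$. Coordinates equal to $\infty$
are ignored here. Replacing coordinates by $\infty$ preserves membership in $Z_h$,
and hence $Z_h$ is compact. The set
$$\set{(z,z')\in T_u^N\times T_u^N}{h+\Sigma(z)+\Sigma(z')\in E}$$
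is closed, and is disjoint from $Z_h\times\{(\infty,\dots,\infty)\}$.
By compactness, for all large $n$ we have
$$\bigl(h+\Sigma[Z_h]+K_n(u,N)\bigr)\cap E=\emptyset\qquad(h\in H).$$
Every $x$ with $\nu_{q_n}(x)<b$ lies in one of the sets $h+\Sigma[Z_h]+K_n(u,N)$. This proves the claim.

Apply the claim to $E=D$ with $b=1$ and, for each $h\in H$, to $E=\{h\}$ with $b=\rho(h)$.
\end{proof}

\section{Sequential groups with large fans}\label{sec:main}

Call a finite support iteration $\bbP=\bbP_\lambda$ \emph{admissible} if its first iterand
is $\bbS$ and, for $0<\xi<\lambda$, its $\xi$th iterand is $\bbQ(\dot D_\xi)$, where
$$\dot D_\xi=g_\xi+\dot Y_\xi,$$
$g_\xi\in G$, and $\dot Y_\xi$ is a $\bbP_\xi$-name for a fan-closed set that does not contain $g_\xi$.
By Lemma~\ref{fan}, these iterands are well defined.

The members of all iterands are finite objects of the ground model. Passing to a dense
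subset, we regard a condition $p$ as a finite function, with $p(0)\in\bbS$, whose other values
$p(\xi)$ are triples $(H,\rho,w)$ such that $p\uhr\xi$ forces $p(\xi)\in\bbQ(\dot D_\xi)$.
The order is coordinatewise. Let $\supp p$ be the set of \emph{nonzero} ordinals in the domain of $p$.

Let $\nu_\xi$ be the seminorm added at stage $\xi$. In the final extension, let $\tau$ be the
group topology on $G$ generated by all of these seminorms; for now, it need not be Hausdorff.
By Lemma~\ref{norm}, $\tau\sub\sigma$.

\begin{defn}
A condition $p$, with $p(0)=(u,k,t)$, is \emph{neat with block $H$} if:
\begin{enumerate}
\item $p(\xi)$ has the form $(H,\rho_\xi,w_\xi)$, for all $\xi\in\supp p$.
\item The block $H$ contains all entries of the stems $t_c$, and all $g_\xi$ for $\xi\in\supp p$.
\item The set $u$ contains the indices of $H$, and all indices occurring in the sets $w_\xi$.
\end{enumerate}
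\end{defn}

\begin{lem}\label{neat}
Every condition has a neat extension whose block contains any prescribed finite subset of $G$.
\end{lem}
\begin{proof}
Given $p$, choose a block $H$ that satisfies (2) and contains the prescribed set and all blocks
occurring in $p$. Let $N$ bound the reciprocals of the weights in $p$.
Without lengthening any stem, extend $p(0)$ so that (3) holds and $k\ge N+\dim H$.

Let $\xi\in\supp p$. By Lemma~\ref{stems}, the values of $\nu_{p(\xi)}$ on $H$ can now be computed
from representations whose generic terms all lie in the stems.
Thus, the new first coordinate decides the function $\rho_\xi:=\nu_{p(\xi)}\uhr H$.
By $(*)$, we may replace each $p(\xi)$ by $(H,\rho_\xi,w_\xi)$.
\end{proof}

The next lemma is the heart of the proof. Its first item says that all conditions are
strongly generic for countable models, in the sense of Mitchell \cite{Mitchell}.
Its second item lets a condition inside the model choose the next term of a sequence
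whose index is outside the model.

Throughout, $M$ denotes a countable elementary submodel of $H(\theta)$, for a sufficiently large
regular $\theta$, that contains the iteration. The set $c:=M\cap\kappa$ belongs to $C$, and
$G\cap M=G_c$. Since $\kappa$ is uncountable, $c\notin M$.
All terms with index in $M$ are forced to lie in $G\cap M$.

\begin{lem}\label{key}
Let $\bbP$ be admissible and $c=M\cap\kappa$. Let $p\in\bbP$ be neat, with $p(0)=(u,k,t)$ and $c\in u\cap C$.
There are a condition $\bar p\in\bbP\cap M$, with $\bar p(0)=(\bar u,\bar k,\bar t)$, and a rational
$\epsilon>0$, such that the following assertions hold for every $r\le\bar p$ in $M$:
\begin{enumerate}
\item The conditions $r$ and $p$ are compatible.
\item If $a\in G\cap M$, and $r$ forces that $a\notin F+K(\bar u,\bar k)$ and that
$\dot\nu_\xi(a)<\epsilon$ for all $\xi\in\supp\bar p$, then some common extension of $r$ and $p$
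forces $x_{c,|t_c|}=a$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be the block of $p$, and write $p(\xi)=(H,\rho_\xi,w_\xi)$.
Let $\pi\colon G\to G\cap M$ be the linear projection that annihilates the basis vectors outside $M$.
Then $\pi[F]\sub F$, and $\bar H:=\pi[H]=H\cap M$ is a block.
Take a positive rational $\epsilon$ not exceeding any weight in $p$. Define
\begin{align*}
\bar p(0)&:=\bigl(u\cap M,\ k+\dim H,\ t\uhr M\bigr),\\
\bar p(\xi)&:=\bigl(\bar H,\ \rho_\xi\uhr\bar H,\ w_\xi\cap M\bigr)\qquad(\xi\in\supp p\cap M).
\end{align*}
Then $\bar p\in M$. We first prove (1) and (2) assuming that $\bar p$ is a condition,
and then justify this assumption.

We treat the two items together, taking $a:=0$ in the case of (1).
Extending $r$ inside $M$, we may assume that it is neat, with a block $H'$ that contains $a$.
Write $r(0)=(u',k',t')$ and $r(\xi)=(H',\rho'_\xi,w'_\xi)$.
Then $\rho'_\xi(a)<\epsilon$ for all $\xi\in\supp\bar p$.

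\smallskip
\emph{Step 1: Amalgamating the sequences.}
For $d\in(u\cup u')\cap C$, let
$$t^*_d:=\begin{cases}
t'_d & d\in u',\\
t_c{}^\frown\langle a\rangle & d=c,\\
t_d & \text{otherwise.}
\end{cases}$$
Let $N$ bound the reciprocals of the weights in $p$ and $r$. Choose $k^*$ greater than $k$, $k'$, and
$N+\dim(H+H')$, and put $s:=(u\cup u',k^*,t^*)\in\bbS$.
No stem of $r(0)$ was lengthened, so $s\le r(0)$.

To see that $s\le p(0)$, assume that $y\in F$ is a sum of at most $k$ distinct terms with indices in $u$,
each a basis vector or an entry of $t^*$, and that one of them is a nonzero entry lying beyond
the corresponding stem of $t$. Apply $\pi$ to this sum.
Apart from the appended entry $a$, each summand with index outside $M$ is either a basis vector,
which is annihilated, or an entry of $t$, which is mapped into $\bar H$.
Hence, the element $\pi(y)$ of $F$ is the sum of the original summands with indices in $\bar u$,
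at most $\dim H$ further basis vectors with indices in $\bar u$, and possibly the appended entry $a$.

If the appended entry is absent or zero, then the new nonzero entry has its index in $\bar u$.
After cancelling repeated basis vectors, we contradict $r(0)\le\bar p(0)$.
Otherwise, we are in the case of (2), and $r$ forces $a\in F+K(\bar u,\bar k)$; a contradiction again.

\smallskip
\emph{Step 2: Amalgamating the seminorms.}
Let $\xi\in\supp p\cap\supp r=\supp\bar p$. Work in a $\bbP_\xi$-generic extension whose filter contains
$s$, $p\uhr\xi$, and $r\uhr\xi$. Then $q:=p(\xi)$ and $q':=r(\xi)$ belong to $\bbQ(D_\xi)$.
We show that they are compatible. As $q'$ extends $\bar p(\xi)$, we have $w_\xi\cap M\sub w'_\xi$ and
\begin{equation}\label{agree}
\nu_q=\nu_{q'}\ \text{ on }\bar H.
\end{equation}
Let $\mu$ be the largest seminorm below both $\nu_q$ and $\nu_{q'}$.
Its values are rational, and are computed from representations
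$$x=h+h'+y_1+\dots+y_j,$$
where $h\in H$ costs $\rho_\xi(h)$, $h'\in H'$ costs $\rho'_\xi(h')$, and $y_1,\dots,y_j$ are distinct
nonzero terms, weighted by $w_\xi\cup w'_\xi$.

Consider such a representation, of cost $b<1$, of an element $x\in H\cup H'\cup D_\xi$.
Then $j\le N$ and, since $g_\xi\in H$, we have $y_1+\dots+y_j\in H+H'+F$.
By Lemma~\ref{stems}, applied to $s$, all generic terms in the representation are entries of $t^*$.

Let $v'$ be the sum of $h'$, of the terms $y_l$ with index in $M$, and of the appended entry $a$ if it occurs.
Let $v$ be the sum of $h$ and the remaining terms. The latter are basis vectors outside $M$
or entries of $t$. Thus,
$$x=v+v',\qquad v'\in G\cap M,\qquad \pi(v)\in\bar H.$$
The weights of the terms in $v$ come from $w_\xi$, and those of the terms with index in $M$ come from $w'_\xi$.
The appended entry, if it occurs, has weight at least $\epsilon>\nu_{q'}(a)$. Therefore,
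\begin{equation}\label{cost}
\nu_q(v)+\nu_{q'}(v')\le b.
\end{equation}

If $x\in M$, then $v=x+v'\in M$, and so $v=\pi(v)\in\bar H$.
By \eqref{agree} and \eqref{cost}, $\nu_{q'}(x)\le b$.

If $x\notin M$, then either $x\in H$, or $x=g_\xi+x_{\alpha n}$ with $\alpha\notin M$.
As $g_\xi\in H\cap M$, in both cases $\pi(x)\in\bar H$. Hence $v'=\pi(x)+\pi(v)\in\bar H$.
By \eqref{agree} and \eqref{cost}, $\nu_q(x)\le b$.

These two cases, together with \eqref{agree}, show that $\mu=\rho_\xi$ on $H$, $\mu=\rho'_\xi$ on $H'$,
and $\mu=1$ on $D_\xi$. By $(*)$, the triple
$$\bigl(H+H',\ \mu\uhr(H+H'),\ w_\xi\cup w'_\xi\bigr)$$
is a common extension of $q$ and $q'$.

Now start with $s$, and go through the finite set $\supp p\cup\supp r$ in increasing order.
At a coordinate in just one of the supports, copy the value given there.
At a coordinate $\xi$ in both, extend the condition built so far so that it decides a common extension of
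$p(\xi)$ and $r(\xi)$, and use that value. The resulting condition extends $p$ and $r$,
and forces $x_{c,|t_c|}=a$.

\smallskip
\emph{Step 3: $\bar p$ is a condition.}
Clearly, $\bar p(0)\in\bbS$. Let $\xi\in\supp\bar p$, and assume inductively that $\bar p\uhr\xi\in\bbP_\xi$.
The triple $\bar p(\xi)$ imposes fewer upper bounds than $p(\xi)$, so $\nu_{\bar p(\xi)}\ge\nu_{p(\xi)}$.
Hence, $p\uhr\xi$ forces $\bar p(\xi)\in\bbQ(\dot D_\xi)$.
If $\bar p\uhr\xi$ did not force this, then by elementarity some $r\le\bar p\uhr\xi$ in $\bbP_\xi\cap M$ would force
the opposite. But Steps 1 and 2, applied to $\bbP_\xi$ and the neat condition $p\uhr\xi$ with block $H$,
show that $r$ is compatible with $p\uhr\xi$.
\end{proof}

\begin{cor}\label{ccc}
Every admissible iteration is c.c.c.
\end{cor}
\begin{proof}
Let $\mathcal A$ be a maximal antichain, and take $M$ with $\mathcal A\in M$.
Given $p_0\in\mathcal A$, extend it to a condition $p$ as in Lemma~\ref{key}.
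By elementarity, some $r\le\bar p$ in $M$ extends a member of $\mathcal A\cap M$.
Since $r$ is compatible with $p$, this member is $p_0$. Thus, $\mathcal A\sub M$.
\end{proof}

\begin{cor}\label{hit}
The following holds in the extension by any admissible iteration.
Let $A\sub G$, and assume that the set $\set{n}{x_{cn}\in A}$ is finite for each $c\in C$.
Then there are a $\tau$-neighborhood $U$ of $0$, a finite set $u\sub I$, and $k\in\w$, such that
$$A\cap U\sub F+K(u,k).$$
\end{cor}
\begin{proof}
Assume that $p_0$ forces $\dot A$ to be a counterexample. Take $M$ containing $p_0$ and $\dot A$, and let
$c:=M\cap\kappa$. Extend $p_0$ to decide a bound for the set $\set{n}{x_{cn}\in\dot A}$, pad the stem at $c$
with zeros past this bound, and apply Lemma~\ref{neat}.
We obtain a condition $p\le p_0$ as in Lemma~\ref{key} that forces $x_{cn}\notin\dot A$ for all $n\ge|t_c|$.

Let $\bar p$ and $\epsilon$ be provided by that lemma. The condition $\bar p$ is compatible with $p$, and hence with $p_0$.
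The set
$$\set{x\in G}{\nu_\xi(x)<\epsilon\text{ for all }\xi\in\supp\bar p}$$
is forced to be a $\tau$-neighborhood of $0$. By the choice of $p_0$, there are $a\in G$ and a
common extension $r$ of $\bar p$ and $p_0$, such that $r$ forces $a$ to lie in this neighborhood and in
$\dot A\sm(F+K(\bar u,\bar k))$. By elementarity, we may take $r$ and $a$ in $M$.
By Lemma~\ref{key}(2), some extension of $p$ forces $x_{c,|t_c|}=a\in\dot A$; a contradiction.
\end{proof}

We can now prove the main theorem. Together with Theorem~\ref{bound}, its case $\kappa=\aleph_1$
yields Theorem~\ref{indep}.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal. There is a c.c.c.\ poset of cardinality $2^\kappa$ that forces the
existence of a Boolean topological group $G$ of cardinality $\kappa$, such that:
\begin{enumerate}
\item The group $G$ contains a closed copy of $S_\kappa$.
\item The group $G$ is sequential.
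\item The group $G$ is separable.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\lambda:=2^\kappa$. Then $\lambda^\kappa=\lambda$ and $\operatorname{cf}(\lambda)>\kappa$.
An admissible iteration of length at most $\lambda$ has cardinality at most $\lambda$.
By Corollary~\ref{ccc}, it has at most $\lambda$ nice names for subsets of $F$ and, if its length is $\lambda$,
every subset of $F$ in the final extension appears at an intermediate stage.
The usual bookkeeping thus provides an admissible iteration of length $\lambda$ with the following property:
For each fan-closed set $Y$ in the final extension and each $g\in G\sm Y$, there is $\xi$ with $D_\xi=g+Y$.
We show that $(G,\tau)$ is as required.

(1) Let $Y$ be fan-closed and $g\in G\sm Y$. Some seminorm $\nu_\xi$ equals $1$ on $g+Y$, and then the
neighborhood $\set{x}{\nu_\xi(g+x)<1}$ of $g$ is disjoint from $Y$. Thus, $Y$ is $\tau$-closed.
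Taking $Y=\{0\}$ and $Y=F$, we see that $\tau$ is Hausdorff and that $F$ is $\tau$-closed.
Conversely, every $\tau$-closed subset of $F$ is fan-closed, since the spines converge to $0$.
Hence, $F$ is a closed copy of $S_\kappa$.

(2) We know that $\sigma$ is sequential and $\tau\sub\sigma$. We prove that $\tau=\sigma$.

\begin{lem}\label{small}
If $A$ is $\sigma$-closed, then $A\cap(F+K(u,k))$ is $\tau$-closed for all $u$ and $k$.
\end{lem}
\begin{proof}
Let
$$Z:=\set{(y,z)\in F\times T_u^k}{y+\Sigma(z)\in A}.$$
For $\alpha<\kappa$, identify the $\alpha$th spine, together with $0$, with $T_{\{\alpha\}}$.
The intersection of $Z$ with $T_{\{\alpha\}}\times T_u^k$ is closed in that product, because $\Sigma$ is $\sigma$-continuous
on $T_{u\cup\{\alpha\}}^{k+1}$. The fan $F$ is a quotient of the sum of the spaces $T_{\{\alpha\}}$, and the product
of a quotient map with the identity of a compact Hausdorff space is quotient \cite[Theorem~3.3.17]{Eng}.
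Thus, $Z$ is closed in $F\times T_u^k$ and, by (1), in $(G,\tau)\times T_u^k$.

The map $(y,z)\mapsto(y+\Sigma(z),z)$ is a homeomorphism of $(G,\tau)\times T_u^k$, and the projection along the
compact factor $T_u^k$ is closed. Their composition maps $Z$ onto $A\cap(F+K(u,k))$.
\end{proof}

Let $A$ be a $\sigma$-closed set with $0\notin A$. Each sequence $(x_{cn})_{n\in\w}$ has only finitely many terms in $A$.
By Corollary~\ref{hit}, there is a $\tau$-neighborhood $U$ of $0$ with $A\cap U\sub F+K(u,k)$, for some $u$ and $k$.
By Lemma~\ref{small}, the set
$$U\sm A=U\sm\bigl(A\cap(F+K(u,k))\bigr)$$
is a $\tau$-neighborhood of $0$. As both topologies are translation invariant, $\sigma\sub\tau$.

(3) We show that the countable set $\set{x_{\alpha0}+x_{\beta0}}{\alpha<\beta<\w}$ is dense.
Fix $x\in G$ and a finite set $E\sub\lambda\sm\{0\}$. Every condition has a neat extension $p$
with $E\sub\supp p$, whose block $H$ contains $x$. Let $p(0)=(u,k,t)$.
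Choose $\alpha<\beta<\w$ outside $u$, and put $y:=x_{\alpha0}+x_{\beta0}$.
It suffices to find an extension of $p$ that forces $\dot\nu_\xi(x+y)=0$ for all $\xi\in E$.

Let $H^+$ be the block spanned by $H$, $x_{\alpha0}$, and $x_{\beta0}$. Extend $p(0)$ to
$(u\cup\{\alpha,\beta\},k^+,t)$, where $k^+\ge N+\dim H^+$ and $N$ bounds the reciprocals of the weights in $p$.
Let $\xi\in E$, and write $q:=p(\xi)=(H,\rho,w)$. Work in a $\bbP_\xi$-generic extension whose filter contains this
strengthening of $p\uhr\xi$.

Let $z\in H\cup D_\xi$. Then $z+x\in H+F$. Hence, $z+x+y$ belongs to $H^++F$, and its expansion in the basis
includes $x_{\alpha0}$ or $x_{\beta0}$.
If $\nu_q(z+x+y)<1$, then by Lemma~\ref{stems} this element is a sum of members of $H$ and basis vectors
with indices in $u$, which is impossible. It follows that the seminorm
$$\mu(z):=\min\{\nu_q(z),\ \nu_q(z+x+y)\}\qquad(z\in G)$$
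equals $\rho$ on $H$ and $1$ on $D_\xi$. It obeys $w$, and $\mu(x+y)=0$.
By $(*)$, the triple $(H^+,\mu\uhr H^+,w)$ is a condition extending $q$.
Deciding these extensions for the members of $E$, in increasing order, we obtain the required extension of $p$.
\end{proof}

\section{Consequences and open problems}

The cardinal $\fd$ in Theorem~\ref{bound} is, consistently, the exact threshold.

\begin{cor}
Assume that $\kappa$ is uncountable and $2^\kappa=\kappa^+$. There is a c.c.c.\ forcing extension in which
$\fd=\fc=\kappa^+$ and, for each infinite cardinal $\mu$, the following assertions are equivalent:
\begin{enumerate}
\item Some separable sequential group contains a closed copy of $S_\mu$.
\item Some countably tight group contains a copy of $S_\mu$.
\item $\mu<\fd$.
\end{enumerate}
\end{cor}
\begin{proof}
In the extension of Theorem~\ref{main}, we have $\fc\le\kappa^+$ by counting names, and $\kappa<\fd$ by
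Theorem~\ref{bound}. Since each fan contains the smaller ones as closed subspaces, Theorem~\ref{main}
shows that (3) implies (1), and Theorem~\ref{bound} shows that (2) implies (3).
\end{proof}

The next corollary answers, consistently, the separable version of the above-mentioned question of
Hru\v{s}\'ak and Shibakov \cite[Question~1]{HS}. Our construction does not address the countable version.

\begin{cor}
It is consistent that there is a separable sequential group that is not Fr\'echet--Urysohn, and whose square
is not sequential, or even countably tight.
\end{cor}
\begin{proof}
The group of Theorem~\ref{main} contains $S_\w$, and so it is not Fr\'echet--Urysohn \cite{Nyikos}.
Its square contains $S_{\w_1}\times S_{\w_1}$, which is not countably tight \cite{GT}.
\end{proof}

By Theorem~\ref{bound}, the inequality $\fd>\aleph_1$ is necessary for an example as in Problem~\ref{arh}.
We do not know whether it is sufficient.

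\begin{prob}
Does $\fd>\aleph_1$ imply that some sequential group contains a copy of $S_{\w_1}$?
Is the existence of such a group decided by Martin's Axiom together with $\fc>\aleph_1$,
or by the Proper Forcing Axiom?
\end{prob}

The proof of Lemma~\ref{key} uses the finiteness of blocks, to ensure that the trace of a condition
on a countable model belongs to that model. It therefore does not apply, as it stands, to real vector spaces.

\begin{prob}
Is it consistent that a sequential topological vector space contains a copy of $S_{\w_1}$?
Can such a space be locally convex?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BZ} T. Banakh and L. Zdomskyy,
\emph{The topological structure of (homogeneous) spaces and groups with countable $\mathrm{cs}^*$-character},
Applied General Topology \textbf{5} (2004), 25--48.

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

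\bibitem{GT} G. Gruenhage and Y. Tanaka,
\emph{Products of $k$-spaces and spaces of countable tightness},
Transactions of the American Mathematical Society \textbf{273} (1982), 299--308.

\bibitem{HS} M. Hru\v{s}\'ak and A. Shibakov,
\emph{Invariant Ideal Axiom},
Forum of Mathematics, Sigma \textbf{10} (2022), e29; arXiv:2204.03079.

\bibitem{LinShen} F. Lin and R. Shen,
\emph{On rectifiable spaces and paratopological groups},
Topology and its Applications \textbf{158} (2011), 597--610.

\bibitem{LSTnote} C. Liu, M. Sakai and Y. Tanaka,
\emph{Topological groups, $k$-networks, and weak topology},
RIMS K\^oky\^uroku, Kyoto University; available from the Kyoto University Research Information Repository.

\bibitem{LST} C. Liu, M. Sakai and Y. Tanaka,
\emph{Topological groups with a certain point-countable cover},
Topology and its Applications \textbf{119} (2002), 209--217.

\bibitem{Mitchell} W. Mitchell,
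\emph{$I[\omega_2]$ can be the nonstationary ideal on $\operatorname{Cof}(\omega_1)$},
Transactions of the American Mathematical Society \textbf{361} (2009), 561--601.

\bibitem{Nyikos} P. Nyikos,
\emph{Metrizability and the Fr\'echet--Urysohn property in topological groups},
Proceedings of the American Mathematical Society \textbf{83} (1981), 793--801.

\bibitem{PZ} I. Protasov and E. Zelenyuk,
\emph{Topologies on Groups Determined by Sequences}, VNTL, Lviv, 1999.

\bibitem{Shibakov} A. Shibakov,
\emph{Sequential topological groups of any sequential order under CH},
Fundamenta Mathematicae \textbf{155} (1998), 79--89.

\bibitem{TZ} B. Tsaban and L. Zdomskyy,
\emph{Arhangel'ski\u{\i} sheaf amalgamations in topological groups},
Fundamenta Mathematicae \textbf{232} (2016), 281--293.

\end{thebibliography}

\end{document}
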